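\documentclass[nofootinbib,aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Emergent interactions in strongly distorted Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sources with a contact coupling to a complex scalar field exert forces on one another once the field condenses. We determine the sign, range and maximal binding strength of this interaction in the full nonlinear classical theory, for static sources of any shape and density. The force across a plane separating two bodies factorizes exactly, $F\propto\int\sigma_A\sigma_B$, with each factor carrying the sign of one body's coupling. Hence like sources attract and unlike sources repel at every separation, for any repulsive self-interaction and without any symmetry. The same argument settles the question of sign for the symmetron and for the nonlinear Poisson equation of MOND. We also show that the interaction energy is a Yukawa exchange between explicit one-body densities, up to a remainder that is bounded on both sides and decays twice as fast. Finally, we obtain the optimal bound on the virial of the force for sources that repel the condensate. For a fiducial dwarf galaxy in a condensate without self-interactions, it can match the self-gravity of the baryons only if $m\lesssim3\times10^{-23}$~eV, however strong the coupling.
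\end{abstract}
\maketitle

{\bf Introduction:} A Bose-Einstein Condensate (BEC) can turn a contact interaction into a force acting at a distance. Ferrer and Grifols~\cite{FG} found this effect in an ideal gas. Berezhiani and Khoury~\cite{BK} obtained it from classical field theory, and showed that self-interactions cut off the inverse-square law at $\ell=(2mc_s)^{-1}$, where $m$ is the boson mass and $c_s$ the sound speed (see~\cite{review} for a review). Their derivation of the range is linear in the distortion of the condensate. Dense sources were treated without self-interactions, one homogeneous sphere at a time (see also~\cite{Hees}), and the force was inferred by multiplying screened charges. This leaves open what happens when dense bodies deform each other's profiles in an interacting condensate.

The same field equation has been studied in two other settings. For heavy impurities in atomic gases, Drescher, Salmhofer and Enss~\cite{DSE} computed the induced potential at strong coupling and found a Yukawa regime at large distance, while Yegovtsev and Gurarie~\cite{YG} derived the tail analytically at unitarity. For the symmetron~\cite{HK}, the force has been computed in particular geometries, such as a sphere facing a plate~\cite{Elder}.

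Much less is known in general, even about the sign. Mirror-image bodies attract~\cite{Milgrom,UGK}, a result with counterparts in colloid and Casimir physics~\cite{Neu,KK}. For unequal bodies, Ogden {\it et al.}~\cite{Ogden} suggested that the symmetron force can turn repulsive at short distance. Burrage, Elder and Millington~\cite{BEM} excluded this in one spatial dimension. Milgrom~\cite{Milgrom} raised the same question for extended bodies in nonlinear Poisson theories, and answered it for mirror images, point charges, and a sphere whose density decreases outwards. We know of no nonlinear result in three dimensions that dispenses with symmetry.

In this Letter we give one. The idea is to compare the true field with the source-free field that takes the same values on a separating plane, which factorizes the force. We then establish the range with a controlled remainder, and find the largest binding that the condensate can supply. No step expands in the strength of the sources.

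{\bf Theory:} We work with the model of~\cite{BK},
\begin{equation}
\mathcal{L}=-|\partial\Phi|^2-m^2|\Phi|^2-\frac{\lambda}{2}|\Phi|^4-\frac{J}{\Lambda^2}|\Phi|^2\,,
\end{equation}
with $\lambda\geq0$. The source $J$ is static, bounded and compactly supported, but otherwise arbitrary. It repels the condensate where $J>0$ and attracts it where $J<0$. Write $\Phi=v\e^{{\rm i}\mu t}\psi$, with $\mu^2=m^2+\lambda v^2$ and $\psi\to1$ at infinity, and define
\begin{equation}
V\equiv\frac{J}{\Lambda^2}\,,\qquad \kappa^2\equiv2\lambda v^2=\ell^{-2}\,.
\end{equation}
The conserved energy at chemical potential $\mu$ is $v^2\int|\dot\psi|^2+E_V[\psi]$, where
\begin{align}
E_V[\psi]&=v^2\int\Big(|\nabla\psi|^2+W(\psi)+V|\psi|^2\Big)\,,\nonumber\\
W(\psi)&=\frac{\kappa^2}{4}\big(1-|\psi|^2\big)^2\,.
\end{align}
Unmarked integrals run over all space. The ground state is the positive solution $\psi=u$ of
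\begin{equation}
\Delta u=\Big[V+\frac{\kappa^2}{2}(u^2-1)\Big]u\,,\qquad u\to1\,.
\label{eom}
\end{equation}
It exists for every $V$ if $\lambda>0$, and for every $V\geq0$ if $\lambda=0$ (see the Appendix). For attractive sources at $\lambda=0$ we assume that it exists, {\it i.e.}, that we are below the threshold of the instability found in~\cite{BK}.

We will use two standard tools. The first is a comparison principle of Brezis-Oswald type~\cite{BO}. Let $u_1\geq0$ and $u_2>0$ obey the field equation in some region, with sources $V_1\geq V_2$. Suppose that $u_1/u_2\leq1$ on the boundary and in the limit of large distance. Then
\begin{equation}
u_1\leq u_2
\label{comp}
\end{equation}
throughout the region. Indeed,
\begin{equation}
\nabla\cdot\Big(u_2^2\nabla\frac{u_1}{u_2}\Big)=u_1u_2\Big[V_1-V_2+\frac{\kappa^2}{2}(u_1^2-u_2^2)\Big]
\end{equation}
is non-negative on the bounded set where $u_1/u_2>1+\delta$. By the maximum principle this set is empty for every $\delta>0$. In particular, $u$ is unique.

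The second is the Lassoued-Mironescu identity~\cite{LM}. Use $|\nabla\psi|^2=u^2|\nabla(\psi/u)|^2+\nabla u\cdot\nabla(|\psi|^2/u)$, integrate by parts and apply~\eqref{eom}. This gives
\begin{align}
E_V[\psi]-E_V[u]=v^2\int\Big[&u^2\Big|\nabla\frac{\psi}{u}\Big|^2\nonumber\\
&+\frac{\kappa^2}{4}\big(|\psi|^2-u^2\big)^2\Big]\,.
\label{LM}
\end{align}
Thus $u$ minimizes the conserved energy among complex configurations. For $\lambda>0$ even a very dense attractive source has a stable equilibrium, as is familiar for Bose polarons~\cite{MYG}.

{\bf Interaction Between Sources:} The force density on matter is $f_j=-v^2V\partial_ju^2$. By~\eqref{eom} it is a divergence, $f_j=\partial_iT_{ij}$, with
\begin{equation}
T_{ij}=v^2\Big[\delta_{ij}\big(|\nabla u|^2+W\big)-2\partial_iu\,\partial_ju\Big]\,.
\label{T}
\end{equation}
Let $V=V_A+V_B$, where body $A$ is supported in $z<0$ and body $B$ in $z>0$. Neither needs to be convex or connected. The force pulling $B$ towards the side of $A$ is $F=-\int_{z>0}f_z$, that is,
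\begin{equation}
F=v^2\int_{z=0}\dd^2x\,\Big[|\nabla_\perp u|^2+W(u)-(\partial_zu)^2\Big]\,.
\label{Fplane}
\end{equation}
For mirror images $\partial_zu$ vanishes on the plane, and attraction is immediate. In general the terms compete. In fact they cancel exactly when either body is removed, so that no pointwise inequality between them can be expected to decide the sign.

Let us turn this cancellation to our advantage. Define $\tilde u$ in $z\geq0$ as the positive solution of~\eqref{eom} with {\it no source}, such that $\tilde u=u$ on the plane. Extend it to $z<0$ as an even function, and let $\nu\equiv\partial_z\tilde u|_{0^+}$. Its existence and decay are shown in the Appendix. The stress tensor of $\tilde u$ is conserved in $z>0$, so its flux through the plane vanishes. Since $\tilde u$ and $u$ agree there, we obtain the Rellich-type identity
\begin{equation}
\int_{z=0}\dd^2x\,\Big[|\nabla_\perp u|^2+W(u)\Big]=\int_{z=0}\dd^2x\,\nu^2\,.
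\label{rellich}
\end{equation}
Substituting into~\eqref{Fplane} leaves a difference of squares:
\begin{equation}
F=v^2\int_{z=0}\dd^2x\;\sigma_A\,\sigma_B\,,
\label{main}
\end{equation}
where
\begin{equation}
\sigma_A\equiv\nu+\partial_zu\,,\qquad\sigma_B\equiv\nu-\partial_zu\,.
\end{equation}

Each factor depends nonlinearly on both bodies, but its sign is fixed by one body alone. To see this, note that $D\equiv\tilde u-u$ vanishes on the plane, and that $\sigma_B$ and $\sigma_A$ are its normal derivatives into $z>0$ and $z<0$, respectively. On either side,
\begin{equation}
(-\Delta+c)D=Vu\,,
\label{Deq}
\end{equation}
with the bounded coefficient $c=\frac{\kappa^2}{2}(\tilde u^2+\tilde uu+u^2-1)$.

Suppose that $V_B\geq0$ and is not identically zero. Applying~\eqref{comp} in $z>0$ gives $D\geq0$ there. It follows that $(-\Delta+|c|)D\geq0$, while~\eqref{Deq} forbids $D\equiv0$. The strong maximum principle then gives $D>0$ in the half-space, and Hopf's boundary lemma~\cite{GT} gives $\sigma_B>0$ at every point of the plane. If $V_B\leq0$, the same steps applied to $-D$ give $\sigma_B<0$. The argument in $z<0$ relates $\sigma_A$ to $V_A$ in the same way.

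We have therefore proved the following, for any two bodies separated by a plane and any $\lambda\geq0$:
\begin{itemize}
\item[{\bf (i)}] {\bf Like sources attract.} If $J\geq0$ in both bodies, or $J\leq0$ in both, then $F>0$.
\item[{\bf (ii)}] {\bf Unlike sources repel.} If $J\geq0$ in one body and $J\leq0$ in the other, then $F<0$.
\end{itemize}
These statements hold for every separating plane, whatever the shapes and densities, and however narrow the gap. For instance, two like spheres of different size attract all the way to contact. For $V\geq0$, Eq.~\eqref{eom} is also the static symmetron equation, so the repulsion suggested in~\cite{Ogden} does not occur in the symmetron ground state.

As a check, take $\lambda=0$ and two small, weak sources of masses $M_{A,B}$, a distance $d$ apart on the $z$-axis. Each $\sigma$ is then $M/\Lambda^2$ times a Poisson kernel. The overlap of the two kernels is $1/2\pi d^2$, and we recover the inverse-square law $F=v^2M_AM_B/2\pi\Lambda^4d^2$.\footnote{The force quoted in~\cite{BK} is half of this. The factor of two follows from the vertex $-2vhJ/\Lambda^2$ of that paper, where $h=v(u-1)$.}

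{\bf Range of the Interaction:} Now take $\lambda>0$, with no restriction on the sign of $J$. Let $u_A$ and $u_B$ be the profiles of the bodies in isolation, with energies $E_A$ and $E_B$. For each of them define
\begin{equation}
\eta\equiv1-u^2\,,\qquad q\equiv|\nabla u|^2+2W(u)+Vu^2\,.
\label{q}
\end{equation}
The field equation implies $(-\Delta+\kappa^2)\eta=2q$. Hence
\begin{equation}
\eta=2\,G*q\,,\qquad G(r)=\frac{\e^{-\kappa r}}{4\pi r}\,.
\label{eta}
\end{equation}
We claim that $E_{\rm int}\equiv E_V[u]-E_A-E_B$ is close to the Yukawa energy of these dressed densities,
\begin{equation}
E_{\rm Y}\equiv-2v^2\int q_B\,(G*q_A)\,.
\end{equation}

Consider the product $u_0=u_Au_B$, a trial state familiar from vortex physics. Applying~\eqref{LM} to the source $V_A$, with $\psi=u_0$, gives
\begin{align}
E_V[u_0]=E_A+v^2\int\Big[&u_A^2\big(|\nabla u_B|^2+V_Bu_B^2\big)\nonumber\\
&+u_A^4W(u_B)\Big]\,.
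\end{align}
After subtracting $E_B$, the integrand becomes $-\eta_Aq_B+\eta_A^2W(u_B)$. By~\eqref{eta},
\begin{equation}
E_V[u_0]-E_A-E_B=E_{\rm Y}+\frac{\kappa^2v^2}{4}\int\eta_A^2\eta_B^2\,.
\end{equation}
This bounds $E_{\rm int}$ from above. For a lower bound, observe that $u_0$ solves~\eqref{eom} exactly with the source $V+\epsilon$, where
\begin{equation}
\epsilon=2\nabla\ln u_A\cdot\nabla\ln u_B-\frac{\kappa^2}{2}\eta_A\eta_B\,.
\end{equation}
Since $\epsilon$ decays exponentially,~\eqref{LM} also holds for this source. With $X\equiv u^2-u_0^2$, it reads
\begin{equation}
\frac{E_V[u]-E_V[u_0]}{v^2}=\int\Big[u_0^2\Big|\nabla\frac{u}{u_0}\Big|^2+\frac{\kappa^2}{4}X^2-\epsilon X\Big].
\label{dual}
\end{equation}
The integrand is at least $-\epsilon^2/\kappa^2$. Altogether,
\begin{equation}
-\int\frac{\epsilon^2}{\kappa^2}\;\leq\;\frac{E_{\rm int}-E_{\rm Y}}{v^2}-\frac{\kappa^2}{4}\int\eta_A^2\eta_B^2\;\leq\;0\,.
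\label{bracket}
\end{equation}
These bounds involve only one-body profiles, and they hold at every separation, even for overlapping bodies.

Let $B$ be displaced from $A$ by $d\,\hat n$, and let $r_A,r_B$ be the distances from their centers. Each profile obeys
\begin{equation}
|u-1|+\ell|\nabla u|\leq Cg(r)\,,\qquad g(r)\equiv\frac{\e^{-\kappa r}}{1+\kappa r}\,.
\label{decay}
\end{equation}
Here and below, constants may depend on the bodies and on $\kappa$, but not on $d$. Both $|\epsilon|$ and $|\eta_A\eta_B|$ are therefore bounded by $Cg(r_A)g(r_B)$. Since $r_A+r_B\geq d$ and $(1+\kappa r)^{-4}$ is integrable, the Cauchy-Schwarz inequality shows that both integrals in~\eqref{bracket} are $O(\e^{-2\kappa d})$. Thus
\begin{equation}
E_{\rm int}=E_{\rm Y}+O\big(\e^{-2d/\ell}\big)\,.
\label{EY}
\end{equation}

A bound on the energy cannot simply be differentiated, so the force is treated separately in the Appendix. In terms of the charges
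\begin{equation}
Q(\hat n)\equiv\int\e^{\kappa\hat n\cdot\vec x}\,q(\vec x)\,,
\label{Q}
\end{equation}
with $\vec x$ measured from the center of the body, the attraction along $\hat n$ is
\begin{equation}
F=\frac{v^2}{2\pi\ell}\Big[Q_A(\hat n)Q_B(-\hat n)+o(1)\Big]\frac{\e^{-d/\ell}}{d}\,.
\label{Fgen}
\end{equation}
For spherical bodies this sharpens to
\begin{equation}
F=\frac{v^2Q_AQ_B}{2\pi d^2}\Big(1+\frac d\ell\Big)\e^{-d/\ell}+O\big(\e^{-3d/2\ell}\big)\,.
\label{Fsph}
\end{equation}
We also show there that, for a body of definite sign, $Q(\hat n)$ is nonzero and has the sign of $J$. The range is then exactly $\ell$, however strongly the condensate is distorted. A tail of this form is what one expects from~\cite{DSE,YG} and from the point-source description of solitons~\cite{Speight}. What~\eqref{bracket}--\eqref{Fsph} add is control of the error, for every shape and coupling.

{\bf Maximally-distorted BEC:} How strongly can the condensate bind matter? A natural measure is the virial $\mathcal V\equiv-\int\vec x\cdot\vec f$, which is the contribution of the force to twice the kinetic energy of a system in a steady state. Integrating by parts with~\eqref{T},
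\begin{equation}
\mathcal V=\int T_{ii}=v^2\int\Big(|\nabla u|^2+3W(u)\Big)\geq0\,.
\label{vir}
\end{equation}

Take any $\lambda\geq0$ and any $J\geq0$ supported in a ball of radius $R$. It may be a disk, or a collection of clumps. Let $u_R$ be the ground state around an impenetrable sphere of that radius, with $u_R=0$ inside. Since $Vu_R^2=0$ and $u$ minimizes the energy,
\begin{equation}
\int\big(|\nabla u|^2+W(u)\big)\leq\int\big(|\nabla u_R|^2+W(u_R)\big)\,.
\end{equation}
Moreover~\eqref{comp} gives $u_R\leq u\leq1$, and so $W(u)\leq W(u_R)$ everywhere. Adding twice the integral of this inequality, we find that~\eqref{vir} is at most its value on $u_R$.

That value is a surface term. Outside the sphere $T_{ii}=\partial_i(x_jT_{ij})$, which integrates to $4\pi v^2R^3[u_R'(R)^2-W(0)]$. The interior contributes $4\pi v^2R^3W(0)$. Therefore
\begin{align}
\mathcal V&\leq4\pi v^2R^3\,u_R'(R)^2\nonumber\\
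&\leq4\pi v^2R\left(1+\frac{2R}{\ell}+\frac{R^2}{4\ell^2}\right)\,.
\label{sat}
\end{align}
The second line is derived in the Appendix, where we also show that the first is optimal for every $R/\ell$. It is approached by a homogeneous sphere as $\Lambda\to0$. The $\Lambda$-independence found in~\cite{BK} for screened spheres thus reflects a ceiling that applies to every distribution of matter.

{\bf Derivative Self-interactions:} The argument for the sign is not tied to a canonical kinetic term. Consider
\begin{equation}
\nabla\cdot\big[a(|\nabla\phi|)\nabla\phi\big]=\rho\,,\qquad\vec f=-\rho\nabla\phi\,,
\label{aqual}
\end{equation}
where $a(t)$ is positive and continuously differentiable for $t>0$, and
\begin{equation}
-1<\inf_{t>0}\frac{ta'}{a}\leq\sup_{t>0}\frac{ta'}{a}<\infty\,.
\label{ell}
\end{equation}
This class contains the Bekenstein-Milgrom formulation of MOND~\cite{BM}. The case $a\propto t$ also describes the $1/r$ phonon force of superfluid dark matter at large gradients~\cite{SFDM}.

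As before, $\rho$ is bounded, compactly supported and split by the plane $z=0$. Let $\phi^*$ be the mirror image of $\phi$, and set $b(t)\equiv ta(t)$. We impose the boundary conditions of an isolated system,
\begin{equation}
b(|\nabla\phi|)=O(r^{-2})\,,\qquad\phi-\phi^*\to0\,.
\label{bc}
\end{equation}
{\it Then $F\geq0$ for like bodies and $F\leq0$ for unlike bodies, whatever their shapes.} This answers the question of~\cite{Milgrom} within the class~\eqref{ell}, although here we do not prove strict inequalities.

The mechanism is the same. With $\mathcal B(t)=\int_0^tb$, the stress tensor is $T_{ij}=\mathcal B\,\delta_{ij}-a\,\partial_i\phi\,\partial_j\phi$. At fixed tangential gradient, $T_{zz}$ is even in $p=\partial_z\phi$ and decreases with $|p|$, because
\begin{equation}
\frac{\partial T_{zz}}{\partial p}=-a\,p\left(1+\frac{ta'}{a}\frac{p^2}{t^2}\right)\,,\qquad t=|\nabla\phi|\,.
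\label{mono}
\end{equation}
It therefore suffices to compare $|\partial_z\phi|$ with the normal derivative of a source-free extension. Since $\phi$ may grow at infinity, this requires a cutoff, and we complete the proof in the Appendix.

{\bf Regime of Validity:} Our results are exact statements about the classical ground state with fixed sources. For the effective theory to apply, it is enough that $|\Phi|\ll\Lambda$ everywhere. For $J\geq0$ we have $u\leq1$, and this reduces to the condition $v\ll\Lambda$ of~\cite{BK}. For general $J$ and $\lambda>0$, taking $u_2$ constant in~\eqref{comp} gives
\begin{equation}
|\Phi|^2\leq v^2+\frac{\max|J|}{\lambda\Lambda^2}\,,
\end{equation}
so it suffices to require $\max|J|\ll\lambda\Lambda^4$ as well.

Three effects lie outside our analysis. Quantum and thermal fluctuations generate power-law tails through two-phonon exchange~\cite{FHE}, which eventually overtake~\eqref{Fgen}. A background moving relative to the sources produces wakes~\cite{wake}, to which our sign theorem does not apply. Lastly, we have neglected the gravitational response of the condensate, which is taken to be homogeneous far from the sources.

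{\bf Dark Matter Context:} Suppose that $\Phi$ is the dark matter, with ambient density $\rho_{\rm DM}=2m^2v^2$, and that $J$ is the stationary baryon density of a galaxy of mass $M$ and outer radius $R$. Using $\ell^{-1}=2mc_s$, the bound~\eqref{sat} becomes
\begin{equation}
\mathcal V\leq\frac{2\pi\rho_{\rm DM}R}{m^2}\Big(1+4mc_sR+m^2c_s^2R^2\Big)\,.
\label{satDM}
\end{equation}
The virial of the baryons' own gravity obeys $\mathcal V_{\rm N}\geq G_{\rm N}M^2/2R$ for any geometry, the right-hand side being the contribution of the exterior monopole field.

Let us adopt the fiducial galaxy of~\cite{BK}, with $M=10^9M_\odot$, $R=8$~kpc and $\rho_{\rm DM}=10^{-25}~{\rm g/cm}^3$. For $\lambda=0$,
\begin{equation}
\frac{\mathcal V}{\mathcal V_{\rm N}}\leq\frac{4\pi\rho_{\rm DM}R^2}{G_{\rm N}M^2m^2}\simeq0.1\left(\frac{10^{-22}~{\rm eV}}{m}\right)^2\,.
\end{equation}
The two can be equal only if
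\begin{equation}
m\lesssim3\times10^{-23}~{\rm eV}\,,
\end{equation}
for any $\Lambda$ and any arrangement of the baryons.

In~\cite{BK} it was found that the force can compete with gravity at larger masses, provided that $m\Lambda\lesssim5~{\rm eV}^2$. That estimate concerns a test particle at the edge of a sphere, and is compatible with ours. We now see that it cannot extend to the binding of the baryons as a whole, and that passing from a sphere to a disk does not help.

Self-interactions change this conclusion. For $R\gg\ell$ the bound~\eqref{satDM} tends to $4\pi R^3P$, where $P=\rho_{\rm DM}c_s^2/2=v^2W(0)$ is the pressure of the condensate. By~\eqref{vir}, a source that expels the condensate from the ball has at least this virial. It equals $G_{\rm N}M^2/2R$ for $c_s\simeq8$~km/s, independently of $m$. A short range therefore does not make the interaction negligible, since the condensate can still confine the baryons through its pressure.

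{\bf Summary and Outlook:} We have extended the force law of~\cite{BK} to sources of arbitrary shape and density in a self-interacting condensate. Specifically:
\begin{itemize}
\item The force across a separating plane has the exact form~\eqref{main}. Like sources attract and unlike sources repel at all distances. The same signs hold, as weak inequalities, in the theories~\eqref{aqual}.
\item For $\lambda>0$, the interaction energy is bracketed at every separation by the one-body expressions~\eqref{bracket}. Strong distortion changes the charges, but not the range.
\item For repulsive couplings, the virial is largest for an impenetrable sphere. This gives the coupling-independent limit~\eqref{sat}.
\end{itemize}
The sign theorem relies on the field being a single positive function. It would be interesting to know how much of it survives in a slowly flowing condensate, where the phase is also excited, and how self-gravity modifies~\eqref{sat}.

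\section*{Appendix}
\renewcommand{\theequation}{A-\Roman{equation}}
\setcounter{equation}{0}

Here we supply the steps deferred in the main text. Maximum principles and linear elliptic estimates are used in their standard forms~\cite{GT}.

{\bf Existence and decay:} Let $\kappa>0$. Replacing $\psi$ by $|\psi|$ does not raise the energy, so we may minimize over $u\geq0$. For such fields $W\geq\kappa^2(u-1)^2/4$, while $W/2+Vu^2$ is bounded below on the support of $V$. A minimizing sequence therefore has $u-1$ bounded in $H^1$, and a minimizer exists by lower semicontinuity. It solves~\eqref{eom}. The cubic nonlinearity is subcritical in three dimensions, so $u$ is bounded and $C^1$, is smooth away from the sources, and tends to 1. The strong maximum principle makes it positive.

Outside the sources, $w\equiv1-u$ satisfies
\begin{equation}
\Delta w=k\,w\,,\qquad k=\frac{\kappa^2}{2}u(1+u)\to\kappa^2\,.
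\label{weq}
\end{equation}
Comparison with $\e^{-\kappa'r}$ gives $w=O(\e^{-\kappa'r})$ for every $\kappa'<\kappa$. Inserting this, with $\kappa'>\kappa/2$, into
\begin{equation}
w=G*\Big[Vu+\frac{\kappa^2}{2}w^2(3-w)\Big]
\label{wint}
\end{equation}
yields~\eqref{decay}.

To construct $\tilde u$, minimize the source-free energy in $z>0$ with boundary value $u$. The field $u$ itself is a competitor of finite energy. Truncation shows that $0\leq\tilde u\leq\sup u$, and positivity follows as before. The boundary data are smooth, and their derivatives decay exponentially. Hence $\tilde u$ is smooth up to the plane and tends to 1. The same barrier, followed by boundary estimates, shows that $\tilde u-1$ and $\nabla\tilde u$ decay exponentially. There is thus no flux at infinity in~\eqref{Fplane},~\eqref{rellich} or~\eqref{vir}.

For $\kappa=0$ and $V\geq0$, one minimizes over $u-1\in L^6$ with square-integrable gradient. At $\kappa=0$,~\eqref{wint} says that $w$ is the Coulomb potential of $Vu$. The extension $\tilde u$ in $z>0$ is obtained by reflecting the charge $V_Bu$ into $z<0$, and is positive by the maximum principle. Both stress tensors fall as $r^{-4}$, so the fluxes at infinity again vanish.

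{\bf Sign of the charges:} By~\eqref{decay}, $q=O(g^2)$. Hence~\eqref{Q} converges, and~\eqref{eta} gives $\eta(r\hat n)/G(r)\to2Q(\hat n)$. If $V\geq0$ and $V\not\equiv0$, then $q\geq0$ and $Q>0$. If $V\leq0$ and $V\not\equiv0$, then~\eqref{comp} and the strong maximum principle give $w<0$. The function
\begin{equation}
\beta=\frac{\e^{-\kappa r}+\e^{-3\kappa r/2}}{r}
\end{equation}
obeys $(\Delta-\kappa^2)\beta=\frac54\kappa^2\e^{-3\kappa r/2}/r$. Since $k-\kappa^2=O(g)$, we have $\Delta\beta\geq k\beta$ outside a large sphere. By the maximum principle, $-w$ exceeds a positive multiple of $\beta$ there. As $\eta\leq2w$, it follows that $Q(\hat n)<0$.

{\bf Force at large distance:} The left-hand side of~\eqref{dual} is non-positive. Using $\epsilon X\leq\kappa^2X^2/8+2\epsilon^2/\kappa^2$, we get
\begin{equation}
\int\Big[u_0^2\Big|\nabla\frac{u}{u_0}\Big|^2+\frac{\kappa^2}{8}X^2\Big]\leq\frac{2}{\kappa^2}\int\epsilon^2\,.
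\end{equation}
The functions $u_0$, $1/u_0$ and $\nabla u_0$ are bounded uniformly in $d$. Furthermore, $|u-u_0|\leq|X|/u_0$ and $\nabla(u-u_0)=u_0\nabla(u/u_0)+(u-u_0)\nabla\ln u_0$. Therefore
\begin{equation}
\|u-u_0\|_{H^1}+\|X\|_{L^2}=O(\e^{-\kappa d})\,.
\label{H1}
\end{equation}

Place the centers at $z=\mp d/2$, with $d$ large, and let $\Sigma$ be the slab $|z|<\ell$. Let $\bar q_A$ be $q_A$ restricted to $r_A<d/2-\ell$, and likewise for $B$. Set $\varphi=G*(\bar q_A+\bar q_B)$.

The discarded tails of $q$ have $L^2$ norm $O(\e^{-\kappa d})$, and convolution with $G$ is bounded from $L^2$ to $H^1$. Thus $\varphi$ differs from $(\eta_A+\eta_B)/2$ by $O(\e^{-\kappa d})$ in $H^1$. By~\eqref{decay}, $w_A$ and $w_B$ have $H^1(\Sigma)$ norm $O(\e^{-\kappa d/2})$, and any product of two or more of them has norm $O(\e^{-\kappa d})$. Combining these facts with~\eqref{H1}, we have in $L^2(\Sigma)$
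\begin{align}
\nabla u&=-\nabla\varphi+O(\e^{-\kappa d})\,,\nonumber\\
1-u^2&=2\varphi+O(\e^{-\kappa d})\,,
\end{align}
while $\varphi$ and $\nabla\varphi$ are $O(\e^{-\kappa d/2})$.

Equation~\eqref{Fplane} holds on every plane in the slab. Averaging over these planes,
\begin{align}
F=\frac{v^2}{2\ell}\int_\Sigma\Big[&|\nabla_\perp\varphi|^2+\kappa^2\varphi^2-(\partial_z\varphi)^2\Big]\nonumber\\
&+O(\e^{-3\kappa d/2})\,.
\end{align}
The integrand is the stress of a linear Yukawa field whose sources lie on either side of the slab. Its flux is the linear force between those sources, so
\begin{equation}
F=-2v^2\int\bar q_B\,\partial_z(G*\bar q_A)+O(\e^{-3\kappa d/2})\,.
\label{Flin}
\end{equation}

Disjoint spherical Yukawa sources interact as points of charge $\int\bar q\,\sinh(\kappa r)/\kappa r=Q+O(\e^{-\kappa d/2})$. This proves~\eqref{Fsph}. For general shapes, let $\vec x$ and $\vec y$ be measured from the centers of $A$ and $B$. The kernel $-\partial_zG(d\hat n+\vec y-\vec x)$, divided by $\kappa G(d)$, tends to $\e^{\kappa\hat n\cdot(\vec x-\vec y)}$. Since the supports are at least $2\ell$ apart, this ratio is bounded by $C(1+\kappa|\vec x|+\kappa|\vec y|)\e^{\kappa(|\vec x|+|\vec y|)}$. Dominated convergence gives~\eqref{Fgen}.

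{\bf The impenetrable sphere:} The profile $u_R$ is the non-negative minimizer of $E_0$ among fields vanishing in the ball. It is unique, and hence radial, because the energy is strictly convex in $u^2$ for $\kappa>0$, and in $u$ for $\kappa=0$.

To see that the first line of~\eqref{sat} is optimal, take $V=V_0$ in the ball and let $V_0\to\infty$. The energies stay below $E_0[u_R]$. Any weak limit of the ground states therefore vanishes in the ball and minimizes $E_0$, so it equals $u_R$. By lower semicontinuity, $\liminf\mathcal V$ is at least the value of~\eqref{vir} on $u_R$.

For $\kappa=0$ we have $u_R=1-R/r$, and the two lines of~\eqref{sat} coincide. For $\kappa>0$, let $w=1-u_R\in(0,1]$ and $y=rw$. By~\eqref{weq}, $0\leq y''\leq\kappa^2y$. Since $y$ decays, the first inequality gives $y'\leq0$. The second says that $\e^{-\kappa r}(y'+\kappa y)$ decreases to zero, so $y'\geq-\kappa y$. Hence $s\equiv-w'/w$ satisfies $0<s\leq\kappa+1/r$. Now define
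\begin{equation}
\Gamma(r)=W(u_R)+w^2\Big(\frac{2\kappa}{r}+\frac1{r^2}\Big)-u_R'^{\,2}\,.
\end{equation}
The radial equation $u_R''=W'/2-2u_R'/r$ gives
\begin{equation}
\Gamma'=\frac{2w^2}{r}\Big(s-\kappa-\frac1r\Big)\Big(2s+\frac1r\Big)\leq0\,.
\end{equation}
As $\Gamma$ vanishes at infinity, $\Gamma(R)\geq0$. This is the second line of~\eqref{sat}.

{\bf Derivative self-interactions:} We use the following regularity result, Theorems 1.1 and 1.2 of~\cite{Antonini}, whose interior part goes back to~\cite{Lieberman}. Under~\eqref{ell}, with $a(1)=1$, a weak solution of~\eqref{aqual} with bounded source has a H\"older continuous gradient. This holds in the interior, and up to any flat part of the boundary carrying $C^{1,\alpha}$ Dirichlet data. The local bounds depend only on the constants in~\eqref{ell}, the geometry, the norms of the source and data, and $\int[|\phi|+\mathcal B(|\nabla\phi|)]$.

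Solutions locally minimize the convex functional $\int[\mathcal B(|\nabla\phi|)+\rho\phi]$. Varying the coordinates gives $\partial_iT_{ij}=f_j$ in the weak sense. They also obey the comparison principle, as one sees by testing the difference of two equations with the positive part of the difference of the fields.

For large $L$, let $\tilde\phi$ solve the source-free equation in the half-ball $r<4L$, $z>0$, with boundary value $\max(\phi,\phi^*)$. On the plane, $\tilde\phi=\phi=\phi^*$. Up to $\phi\to-\phi$, there are two cases.
\begin{itemize}
\item {\it Like bodies, $\rho\geq0$.} Both $\phi$ and $\phi^*$ are subsolutions, so $\max(\phi,\phi^*)\leq\tilde\phi\leq\max_{r=4L}\phi$. On the plane this gives $\partial_z\tilde\phi\geq|\partial_z\phi|$. By~\eqref{mono}, $T_{zz}[\phi]\geq T_{zz}[\tilde\phi]$.
\item {\it Unlike bodies, $\rho_B\geq0\geq\rho_A$.} In $z>0$, $\phi$ is a subsolution and $\phi^*$ a supersolution. By~\eqref{bc}, $\phi\leq\phi^*$, and then $\phi\leq\tilde\phi\leq\phi^*$. On the plane this gives $|\partial_z\tilde\phi|\leq|\partial_z\phi|$, so $T_{zz}[\phi]\leq T_{zz}[\tilde\phi]$.
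\end{itemize}

Let $\chi(r/L)\geq0$ be a smooth cutoff, equal to 1 for $r<2L$ and to 0 for $r>3L$. With $\delta T=T[\phi]-T[\tilde\phi]$, stress conservation gives
\begin{equation}
F=\int_{z=0}\dd^2x\,\chi\,\delta T_{zz}+\int_{z>0}\partial_i\chi\,\delta T_{iz}\,.
\label{cut}
\end{equation}
The first term has the claimed sign. It remains to show that the second tends to zero.

By~\eqref{bc}, $|\nabla\phi|\leq\gamma$ on the shell $L\leq r\leq4L$, where $b(\gamma)=C/L^2$ and so $\gamma\to0$. The values of $\phi$ on this shell fill an interval of length $O(L\gamma)$. In both cases above, the values of $\tilde\phi$ on the half-shell lie in the same interval.

Subtract a constant, and measure lengths in units of $L$ and fields in units of $L\gamma$. This replaces $a(t)$ by $a(\gamma t)/a(\gamma)$, which leaves~\eqref{ell} unchanged. Both rescaled fields are bounded uniformly in $L$. The interior estimate bounds $\phi$ in $C^{1,\alpha}$ on a smaller shell, and with it the data of $\tilde\phi$ on the plane. Caccioppoli's inequality, obtained by testing with $\tilde\phi-\phi$ times a power of a cutoff, bounds the local energy of $\tilde\phi$. The boundary estimate now gives, in the original units, $|\nabla\tilde\phi|=O(\gamma)$ for $2L\leq r\leq3L$.

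Both stress tensors are therefore $O(\gamma\,b(\gamma))$ in that region. The last term of~\eqref{cut} is $O(L^2\gamma\,b(\gamma))=O(\gamma)$, which vanishes as $L\to\infty$.

\end{document}
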